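# Tenth-Order Lepton Anomalous Magnetic Moment — Exact Weight Function for Nested Vacuum-Polarization Loops, with Application to Sets I(g) and I(h)

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the tenth-order $g-2$ diagrams of Set I(g), in which one fourth-order vacuum-polarization loop lies inside another. The outer loop is reduced to a weight function whose Mellin moments of any complex order follow from two first-order recurrences. This gives an exact representation of Set I(g) for arbitrary lepton masses. For the muon with two electron loops, we obtain the asymptotic terms of Set I(g) and Set I(h) separately in closed form; previously only their sum was known. For Set I(g) we add the corrections through $(m_e/m_\mu)^3$ and find $2.351\,550\,(3)\,(\alpha/\pi)^5$, against the Monte Carlo coefficient $2.351\,53\,(23)$. The complete Set I(g) contribution to the muon anomaly becomes $2.641\,40\,(1)\,(\alpha/\pi)^5$, about forty times more precise than before.

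## I. INTRODUCTION

The magnetic moments of the electron and the muon are among the sharpest tests of QED, and their theory now reaches the tenth order. For the muon this order has the form

$$a_\mu^{(10)}=\left(\frac{\alpha}{\pi}\right)^5\left[A_1^{(10)}+A_2^{(10)}(m_\mu/m_e)+A_2^{(10)}(m_\mu/m_\tau)+A_3^{(10)}\right].\tag{1}$$

Most of its 32 gauge-invariant sets are known only from Monte Carlo integration. We consider two of them. In Set I(g) the second-order vertex contains $\Pi^{(4,4)}$, a fourth-order loop whose photon carries another fourth-order loop. In Set I(h) it contains $\Pi^{(6,2)}$, a sixth-order loop with a second-order loop in one of its photons.

Aoyama, Hayakawa, Kinoshita and Nio [1] evaluated both sets. Their muon terms for Set I(g) add up to $2.640\,9\,(4)$, and their later compilation [2] lists $A_2^{(10)}(m_\mu/m_e)=2.607\,87\,(72)$. Volkov [3] recomputed the mass-independent terms and found $0.028\,569\,6\,(18)$ for Set I(g) and $0.001\,682\,6\,(63)$ for Set I(h).

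Analytic work has not separated the two sets, which have the same flavor factor. Ref. [4] gives their sum for $m_e/m_\mu\to0$. Ref. [5] gives the Padé estimate $4.446\,8^{+6}_{-4}$ for the electron-loop part of I(f)+I(g)+I(h). Expansions of nested loops in $m_e/m_\mu$ are available at eighth order [6].

In this paper we solve for the outer loop of Set I(g) once, for any insertion in its photon line. As in Ref. [1], the label $(l_1l_2l_3)$ names the open line, the outer loop and the inner loop, with masses $m_1,m_2,m_3$. Write $P=-\Pi$ as a function of the Euclidean momentum squared in units of $m_2^2$. Its contribution to the anomaly is

$$a=\int_0^1d\xi\,\xi\,P\!\left(x_\xi\,m_1^2/m_2^2\right),\qquad x_\xi=(1-\xi)^2/\xi .\tag{2}$$

Let $P_2$ and $P_4$ be the second- and fourth-order functions. If the photon propagator inside $P_4$ is multiplied by $d(y)$, where $y$ is its momentum squared, $P_4$ becomes

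$$P[d](x)=\int_0^\infty dy\,w(x,y)\,d(y).\tag{3}$$

Set I(g) corresponds to $d(y)=P_4(y\,m_2^2/m_3^2)$.

Weight functions of this kind were introduced by Neubert [7]. The massless limit of $w$ is known [7,8], and individual integer moments are known from large-$\beta_0$ calculations [9]. The relation to forward light-by-light scattering is developed in Ref. [10], and the Mellin method for mass expansions of $g-2$ in Ref. [11]. Our new ingredient is the solution for moments of arbitrary complex order. It is needed because the odd powers of $m_e/m_\mu$ come from half-integer moments.

Sections II and III treat Sets I(g) and I(h), and Sec. IV collects the results. We omit powers of $\alpha/\pi$ in Secs. II and III and write

$$r=\frac{m_e}{m_\mu}=\frac1{206.768\,282},\qquad \lambda=-\ln r,\qquad \Lambda=\mathrm{Li}_4(\tfrac12)+\frac{\ln^42-\pi^2\ln^22}{24}.$$

The symbol FP denotes the finite part of an integral, with powers and logarithms of the cutoff dropped.

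## II. SET I(g)

Throughout this section we use the variables

$$y=4\sinh^2\tfrac L2,\quad u=e^{-L},\quad \tau=\frac1\kappa=\tanh\tfrac L2,\quad s=\frac4y,\quad c=1-\tau^2 .$$

### A. The weight function

Let $q$ and $k$ be the external and internal photon momenta. Put $x=q^2$, $y=k^2$, $\sigma=x+y$, $\nu=q\cdot k$ and $D_a=(p+a)^2+1$. Brackets denote $\int d^4p/\pi^2$, averaged over the directions of $q$ and $k$. Define

$$B=\Big\langle\frac1{D_0D_qD_kD_{q+k}}\Big\rangle,\quad T=\Big\langle\frac1{D_0D_qD_k}\Big\rangle,\quad S=\Big\langle\frac1{D_qD_k}-\frac1{D_0^2}\Big\rangle .$$

A subscript $0$, $q$ or $k$ squares that denominator, and a subscript $\nu$ inserts a factor $\nu$. We also put $b(x)=S(x,0)$.

Contract the indices of each photon pair. The planar ordering has denominator $D_0^2D_qD_k$, and the crossed ordering has that of $B$. Their traces are

$$\begin{aligned}N_P&=8\left[D_0^2-2(1+\nu)D_0+(D_q+2-x)(D_k+2-y)\right],\\ N_X&=-8\left[\sigma^2-4+(1-\sigma)(D_0+D_q+D_k+D_{q+k})+(D_0+D_{q+k})(D_q+D_k)\right].\end{aligned}\tag{4}$$

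Let $8\Phi$ be twice the planar integral plus the crossed one. Then

$$\Phi\doteq(4-\sigma^2)B+4(\sigma-2)T+2(2-x)(2-y)T_0-4T_\nu+2S.\tag{5}$$

Here $\doteq$ means equality up to functions of $x$ alone or $y$ alone. Gauge invariance fixes these through $\Phi(x,0)=\Phi(0,y)=0$.

Closing the photon line gives $3x\Pi=\frac12\int dy\,d(y)\Phi$. The vertex and wave-function counterterms cancel by the Ward identity. On-shell charge and mass renormalization then give

$$w=-\frac16\left[\frac{\Phi(x,y)}x-\partial_x\Phi(0,y)\right]+2\mu(y)\,xP_2'(x),\qquad \mu=\frac{u(3-u)}{4(1-u)},\tag{6}$$

where $\int dy\,\mu\,d$ is the one-loop mass shift $\delta m/m$.

With $\theta_x=x\partial_x$ and $\theta=\theta_x+\theta_y$, the following identities hold, as do their mirror images under $x\leftrightarrow y$:

$$[(4+y)\theta_y+2]T=(1+\theta_x+2\theta_y)S-b(x)+1,\tag{7a}$$
$$2T_q=\theta_xT-[(1+\theta_x)S-b(y)]/x,\tag{7b}$$
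$$T_0+T_q+T_k=(1+\theta)T,\tag{7c}$$
$$(1+\theta_y)B+\tfrac y4(2+\theta)B=T_q,\tag{7d}$$
$$4T_\nu\doteq3S_\nu-\sigma S-xyT.\tag{7e}$$

To derive them, let $g_y$ be the angular average of $1/D_k$. It satisfies

$$yp^2g_y^2-(D_0+y)g_y+1=0,$$

and the average of $1/D_k^2$ is $\bar g_y=g_y/\sqrt{(D_0-y)^2+4y}$. Differentiating the quadratic equation gives

$$[(4+y)\theta_y+2]g_y=D_0\left[(1+\theta_y)g_y+2\bar g_y\right]-1 .$$

Multiply by $g_x/D_0$ and integrate over $p$. This gives (7a), because $2\langle D_q^{-1}D_k^{-2}\rangle=1+\theta S$ by dimensional analysis. Dimensional analysis also gives (7c).

Next use $q\cdot\partial_qD_q=x+D_q-D_0$, which implies $xT_q=\langle D_q^{-2}D_k^{-1}\rangle-(1+2\theta_x)T$. With the mirror of (7a), this is (7b). Applying $k\cdot\partial_k$ to $B$ in the same way gives (7d), since the two boxes with a squared denominator that appear sum to $\frac12(2+\theta)B$.

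Finally, the angular average of $q_\mu/D_q$ is $-p_\mu[(D_0+x)g_x-1]/(2p^2)$. Use this for both photons, together with $1/(p^2D_0)=1/p^2-1/D_0$, to obtain (7e).

Substitution in (5) gives

$$\Phi\doteq(4-\sigma^2)B+3xyT+(2-x)(2-y)Y+(2+\sigma)S-3S_\nu,\qquad Y=2(T_0-T).\tag{8}$$

### B. General formula for arbitrary masses

Expand each function as $X=\sum X_{ij}(-x)^i(-y)^j$. Put $n=i+j$ and $\beta_n=\Gamma(n+1)^2/\Gamma(2n+2)$. Since $S$ is the angular average of $b((q-k)^2)$, and $b(x)=\sum_{n\ge1}\beta_n(-x)^n/n$, we have

$$S_{ij}=\frac{\Gamma(n)\Gamma(n+2)\,\beta_n}{\Gamma(i+1)\Gamma(i+2)\Gamma(j+1)\Gamma(j+2)},\qquad e_{ij}\equiv\frac{j+2}{i+1}S_{i,j+1}.\tag{9}$$

Equations (7a), (7b) and (7d) become

$$\begin{aligned}(4j+2)T_{ij}&=(j-1)T_{i,j-1}+(n+j+1)S_{ij}\quad(j\ge1),& T_{i0}&=\beta_i/2,\\ 4(j+1)B_{ij}&=(n+1)B_{i,j-1}+2iT_{ij}+2(j+1)e_{ij},& B_{i,-1}&=0 .\end{aligned}\tag{10}$$

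The other terms of (8) have coefficients $Y_{ij}=nT_{ij}-(n+2)e_{ij}$ and $(S_\nu)_{ij}=iS_{i,j-1}/(j+1)$. Adding the recurrence for $B$ to its mirror gives

$$(n+1)(B_{i-1,j}+B_{i,j-1})=4(n+2)B_{ij}-2nT_{ij}-2(n+2)e_{ij}.$$

Two applications of this relation reduce $\sigma^2B$. We find $\Phi_{i0}=0$ and, for $j\ge1$,

$$\begin{aligned}\Phi_{ij}={}&-4\Big(3+\frac8n\Big)B_{ij}+4(n+2)T_{ij}-4\Big(n-\frac4n\Big)e_{ij}+2S_{ij}\\&+2\Big(n-\frac1n\Big)\left(T_{i-1,j}+T_{i,j-1}-e_{i-1,j}-e_{i,j-1}\right)\\&+(n+1)\Big[T_{i-1,j-1}-\frac{ij+2n}{j(j+1)}S_{i,j-1}\Big].\end{aligned}\tag{11}$$

For example,

$$\Phi_{1j}=-\tfrac32j(j+2)\beta_{j+1},\qquad \Phi_{2j}=-\frac{j\beta_n}{45n}\left(3n^4+23n^3+63n^2+58n+15\right).\tag{12}$$

The value $\Phi_{11}=-3/20$ agrees with the Euler–Heisenberg Lagrangian, and $\Phi_{2j}$ reproduces $P_4'(0)=41/162$.

Now take the Mellin transform in $x$, normalized by

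$$\int_0^\infty dx\,x^{-i-1}X=-\frac{\pi}{\sin\pi i}\sum_jX_{ij}(-y)^j .$$

It turns (7) and (8) into the same relations as the Taylor expansion does. The inputs $S_{ij}$ and $T_{i0}$ are Euler integrals with the values given above. Hence (9)–(11) hold for complex $i$.

Using $xP_2'=-2\sum_{i\ge2}\beta_i(-x)^{i-1}$ in (6), we obtain, for $-1<\mathrm{Re}\,z<0$,

$$\tilde P(z)\equiv\int_0^\infty dx\,x^{z-1}P[d](x)=\frac\pi{\sin\pi z}\int_0^\infty dy\,v_{1-z}(y)\,d(y),\tag{13}$$

$$v_i(y)=\frac16\sum_j\Phi_{ij}(-y)^j-4\beta_i\,\mu(y).\tag{14}$$

The recurrences correspond to differential equations that are singular only at $y=0,-4,\infty$. Therefore $v_i$ continues analytically to $|\arg y|<\pi$. Equation (2) becomes

$$a=\int_{\mathrm{Re}\,z=-1/2}\frac{dz}{2\pi\mathrm i}\Big(\frac{m_2}{m_1}\Big)^{2z}K(z)\tilde P(z),\qquad K(z)=\frac{\Gamma(2+z)\Gamma(1-2z)}{\Gamma(3-z)}.\tag{15}$$

With $d=P_4(ym_2^2/m_3^2)$, Eqs. (9)–(15) give Set I(g) for all three masses.

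For large $y$, write the sum in (14) as a Barnes integral over $j$ and close the contour to the left. There are two series of poles, and their residues follow by running (10) downward.

The poles at $j=-1,-2,\dots$ give integer powers of $y$. The first, $3\beta_i/y$, cancels against the mass counterterm.

The poles at $n=0,-1,\dots$ give the powers $y^{-i},y^{-i-1},\dots$. By power counting, those of $T$ begin at $n=-1$ and those of $B$ at $n=-2$. The first residue of $B$ is the only free constant, and it is fixed by the massless result [8]

$$W(z)=\frac{32}{3(2-z)}\sum_{k\ge2}\frac{(-1)^kk}{[k^2-(1-z)^2]^2}=1+\Big(\frac{23}6-4\zeta_3\Big)z+(9-6\zeta_3)z^2+\cdots.\tag{16}$$

This is the normalized Borel transform of the large-$\beta_0$ Adler function. At $n=-1$ the double poles in (11) cancel, leaving the residue $-36\sin^2(\pi i)/[\pi^2(i-1)i(i+1)(i+2)]$. Thus

$$\frac{\pi\,v_{1-z}}{\sin\pi z}=-\frac{W(z)}{4z}\,y^{z-1}-\frac{6\,y^{z-2}}{z(1-z)(2-z)(3-z)}+O\!\left(y^{-2},\,y^{z-3}\ln^2y\right).\tag{17}$$

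### C. Set I(g)$^{(mee)}$: asymptotic term

Here $d=P_4(y)$. Closing (15) to the right gives

$$a_\mu^{(10)}[\mathrm I(g)^{(mee)}]=c_0+c_1r+c_2r^2+c_3r^3+O(r^4\lambda^4).\tag{18}$$

In this subsection a prime means $d/dL$. The Källén–Sabry function [12] can be written as

$$\begin{aligned}P_4&=p+\frac{4-s^2}{24}I+\frac{\kappa(s-2)}{12}I',\\ p&=\frac{13s-5}{24}+\frac{L\kappa(2-3s)}8+\frac{L^2s(s+16)}{96},\end{aligned}\tag{19}$$

where $I''=L^2(s/2-c)$ and $I(0)=I'(0)=0$, so that $I(\infty)=6\zeta_3$. At large $y$,

$$P_4=d_0+d_1\ln y+\frac{d_2+d_3\ln y}y+\cdots,\qquad (d_0,d_1,d_2,d_3)=\Big(\zeta_3-\frac5{24},\frac14,0,-3\Big).$$

Integrating the first term of (17) over $y>1$ isolates the pole at $z=0$:

$$\tilde P(z)=-\frac{W(z)(d_1-d_0z)}{4z^3}-\frac Rz+O(1),\qquad R=-\mathrm{FP}\!\int dy\,v_1P_4.\tag{20}$$

We sum $\Phi_{1j}$ using $\sum_j\beta_j(-y)^j=L/\sinh L$ and find

$$v_1\,dy=\tfrac14H'dL-\tfrac23\mu\,dy,\qquad \mu\,dy=\tfrac14(3+2u-u^2)\,dL,\qquad H=\tfrac14L(3\kappa+\tau^3)-\tfrac12\tau^2 .$$

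Put $Q[f]=\mathrm{FP}\int_0^\infty fP_4\,dL$. Then

$$R=\tfrac23M-\tfrac14Q[H'],\qquad M\equiv\mathrm{FP}\!\int dy\,\mu P_4=\tfrac14\left(3Q[1]+2Q[u]-Q[u^2]\right).$$

Two integrations by parts give

$$Q[f]=\int fp\,dL+\left[EI+FI'\right]_0^\infty-\int FI''dL,\tag{21}$$

where $E'=f(4-s^2)/24$ and $F'=f\kappa(s-2)/12-E$. Finite parts are taken at both ends. For $f=1,u,H'$ we may choose

$$\begin{aligned}F_1={}&-\frac L9-\frac{L^2}{12}-\frac s{18}-\frac29\ln(1-u),\\ F_u={}&\frac{\kappa-1}6-\frac u3-\frac s{18}-\frac29\ln(1-u),\\ F_{H'}={}&-\frac L6-\frac{L^2}{12}+\frac{\kappa+\tau}8-\frac{\kappa s}{40}+L\Big(\frac{s^2}{80}-\frac{13s}{240}+\frac c{16}\Big)\\&+\frac7{20}\mathrm{Li}_2(u)-\frac{13}{60}L\ln(1-u)-\frac14\left[L\ln(1+u)-\mathrm{Li}_2(-u)\right].\end{aligned}$$

The boundary terms are $-\zeta_3/3$, $-1/3$ and $0$, respectively. The integrals $\int fp\,dL$ are

$$\frac{16}9\zeta_2-\frac{13}{36},\qquad \frac{139}{72}+\frac49\zeta_2-\frac43\zeta_3,\qquad \frac{53}{180}+\frac15\zeta_3 .$$

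The remaining integrals are listed in Table I. Those without logarithms of $1\pm u$ reduce to Bose and Fermi integrals through $\kappa'=-s/2$, $\tau'=c/2$ and $sc=s-c$. For the last four, write $s/2-c=-2[u/(1-u)-2u/(1+u)]'$ and integrate by parts, which leaves standard alternating Euler sums of weight at most four.

**TABLE I.** Auxiliary integrals $\mathrm{FP}\int_0^\infty\phi\,I''dL$. The integral vanishes for $\phi=1$.

| $\phi$ | Value | $\phi$ | Value |
|---|---|---|---|
| $L$ | $-6\zeta_3$ | $Ls$ | $\frac{44}3-14\zeta_3$ |
| $L^2$ | $-36\zeta_4$ | $Ls^2$ | $\frac{142}5\zeta_3-\frac{662}{15}$ |
| $u$ | $8\zeta_2-10\zeta_3$ | $Lc$ | $16\ln2-9\zeta_3$ |
| $s$ | $-\frac43-\frac{20}3\zeta_2$ | $\ln(1-u)$ | $4\zeta_2+4\zeta_3-12\zeta_2\ln2$ |
| $\kappa$ | $6-7\zeta_3$ | $\mathrm{Li}_2(u)$ | $16\Lambda-\frac72\zeta_4$ |
| $\tau$ | $\frac72\zeta_3-8\ln2$ | $L\ln(1-u)$ | $48\Lambda-\frac{57}2\zeta_4+12\zeta_3$ |
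| $\kappa s$ | $7\zeta_3-\frac{127}9$ | $L\ln(1+u)-\mathrm{Li}_2(-u)$ | $26\zeta_4-16\Lambda-18\zeta_3$ |

Inserting these values in (21), and taking the sixth-order anomaly $Q[u^2]$ from Ref. [13], we have

$$\begin{aligned}Q[1]&=-\tfrac{47}{108}+\tfrac{62}{27}\zeta_2-\tfrac83\zeta_2\ln2-\tfrac19\zeta_3-3\zeta_4,\\ Q[u]&=\tfrac{113}{216}+\tfrac{98}{27}\zeta_2-\tfrac83\zeta_2\ln2-\tfrac{47}{18}\zeta_3,\\ Q[u^2]&=\tfrac{673}{108}-\tfrac{82}{27}\zeta_2-\tfrac83\zeta_2\ln2+\tfrac{13}{18}\zeta_3-\tfrac73\zeta_4+\tfrac{32}3\Lambda,\\ Q[H']&=\tfrac{121}{225}-\tfrac{1583}{600}\zeta_3-\tfrac{29}{20}\zeta_4+\tfrac45\Lambda .\end{aligned}\tag{22}$$

Numerically, $M=-2.165\,195$ and $Q[H']=-3.939\,403$. The residue of (20) gives the large-$x$ form

$$\begin{aligned}-\Pi^{(4,4)}\to{}&\frac{\ln^2x}{32}+\Big(\frac{\zeta_3}2-\frac7{24}\Big)\ln x-\frac{58849}{129600}+\frac{116\pi^2}{243}-\frac{8\pi^2\ln2}{27}\\&-\frac{41653}{21600}\zeta_3+\zeta_3^2-\frac{539\pi^4}{64800}-\frac{89}{45}\Lambda .\end{aligned}\tag{23}$$

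The integrals $\int_0^1d\xi\,\xi\ln^kx_\xi$ equal $\frac12$, $-\frac54$ and $\frac{13}4+\frac{\pi^2}3$ for $k=0,1,2$. Hence

$$\begin{aligned}c_0={}&\frac{\lambda^2}{16}+\Big(\frac{\zeta_3}2-\frac{43}{96}\Big)\lambda+\frac{7747}{32400}+\frac{1937\pi^2}{7776}-\frac{4\pi^2\ln2}{27}\\&-\frac{68653}{43200}\zeta_3+\frac{\zeta_3^2}2-\frac{539\pi^4}{129600}-\frac{89}{90}\Lambda=2.358\,275\,7 .\end{aligned}\tag{24}$$

### D. Set I(g)$^{(mee)}$: power corrections

At $z=\frac12$ and $z=\frac32$, the function $\tilde P$ is regular and $K$ has residues $-\frac12$ and $-\frac{15}{16}$. With $G_\pm=6y\,v_{\pm1/2}/\pi$, this gives

$$c_1=\frac{\pi^2}{12}\,\mathrm{FP}\!\int\frac{dy}y\,G_+P_4,\qquad c_3=-\frac{5\pi^2}{32}\,\mathrm{FP}\!\int\frac{dy}y\,G_-P_4 .\tag{25}$$

Put $\eta=y/4$ and $t=\ln16y$. At small $y$, Eqs. (10) and (11) give

$$\begin{aligned}G_+/y&=-3\mu+0.175781\eta-0.357747\eta^2+0.528033\eta^3-0.688715\eta^4+\cdots,\\ G_-/y&=-24\mu-0.5625\eta+0.934896\eta^2-1.014740\eta^3+1.036137\eta^4-\cdots.\end{aligned}$$

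At large $y$ they give

$$\begin{aligned}G_+={}&\frac{4\sqrt\eta}{\pi^2}\Big[-1.215098-\frac{4.8}\eta+\frac{4.3790-0.9857t}{\eta^2}-\frac{3.847-0.306t-0.094t^2}{\eta^3}+\cdots\Big]\\&+\frac2{3\eta}+\frac1{\eta^2}+\cdots,\\ G_-={}&\frac{4\sqrt\eta}{\pi^2}\Big[4.860390\eta-32-\frac{11.491-0.133t}\eta+\frac{14.930-0.974t-0.375t^2}{\eta^2}+\cdots\Big].\end{aligned}$$

For $z=1+\epsilon$ we need

$$v_{-\epsilon}=-4(1+2\epsilon)\mu+\frac\epsilon6\Psi+O(\epsilon^2),\qquad \Psi=-\sum_j\partial_i\Phi_{ij}\big|_{i=0}(-y)^j=\int_0^\infty\frac{dx}x\,\Phi .$$

Differentiated at $i=0$, the recurrences are solved by

$$\partial_iT_{i-1,j}=\Big(1-\frac1j-\frac1{j+1}\Big)\frac{\beta_j}j,$$

$$\partial_iB_{ij}=(j+1)\beta_{j+1}\,\partial_i\ln S_{i,j+1}-\tfrac34(j+1)\beta_j+\tfrac32\beta_{j+1}+\frac{U_j+U_{j+1}}{4^{j+1}},$$

where $U_j=\sum_{k=0}^j4^k\beta_k/(k+1)$. The mirror recurrence supplies $\partial_iT_{ij}$. Substitution in (11) gives the Taylor coefficients of

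$$\Psi=20+4L(3\tau-2\kappa)+L^2\left(2-s-\tfrac32c\right)-2I-y\kappa\,\frac{dI}{dL}.\tag{26}$$

Both terms of (17) now produce poles. With $J=\mathrm{FP}\int dy\,\Psi P_4$,

$$\tilde P(1+\epsilon)=\frac{3(d_1-d_0\epsilon)}{\epsilon^3(1-\epsilon^2)(1-\epsilon/2)}-\frac{W(1+\epsilon)(d_3-d_2\epsilon)}{4(1+\epsilon)\epsilon^2}+\Big(\frac4\epsilon+8\Big)M-\frac J6+O(\epsilon),\tag{27}$$

and $c_2=-\mathrm{Res}_{\epsilon=0}\,r^{2\epsilon}K(1+\epsilon)\tilde P(1+\epsilon)$.

Only the one-dimensional integrals $c_1$, $J$ and $c_3$ remain. Their integrands are analytic for $|\mathrm{Im}\ln y|<\pi$. By Poisson summation, the trapezoidal rule in $\ln y$ with step $h$ has an error governed by $e^{-2\pi^2/h}$. This is $7\times10^{-7}$ already for $h=\ln4$, so the sums are short enough to do by hand.

Table II lists the central nodes. For $G_\pm$ we use the small-$y$ series at $y\le4$, with Euler's transformation, and the large-$y$ series at $y\ge16$. At $y=4$ and $16$ the slowly varying late coefficients are extrapolated. The two expansions agree at $y=16$. The nodes outside the table are summed term by term. Divergent terms are summed by analytic continuation of the geometric or Hurwitz series, which implements the finite part.

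**TABLE II.** Integrands for Set I(g). The last two rows are sums of each weight times $P_4$; their total times $\ln4$ is the integral. The weight $\omega$ is defined in Sec. II E.

| $y$ | $P_4$ | $G_+$ | $y\Psi$ | $G_-$ | $\omega$ |
|---|---|---|---|---|---|
| 1/64 | 0.003944 | −0.18648 | −0.000 | −1.492 | 0.103205 |
| 1/16 | 0.015657 | −0.36741 | −0.002 | −2.941 | 0.086772 |
| 1/4 | 0.060790 | −0.69746 | −0.028 | −5.607 | 0.063943 |
| 1 | 0.218067 | −1.18574 | −0.329 | −9.803 | 0.039047 |
| 4 | 0.628217 | −1.59409 | −1.938 | −14.563 | 0.019213 |
| 16 | 1.260172 | −1.79940 | 0.659 | −12.435 | 0.007801 |
| 64 | 1.852219 | −2.42560 | 53.038 | 73.065 | 0.002760 |
| 256 | 2.316570 | −4.17516 | 330.589 | 904.265 | 0.000894 |
| these nodes | | −17.74124 | 863.610 | 2202.78 | 0.043253 |
| other nodes | | 15.66850 | −853.534 | −2153.84 | 0.001259 |

We obtain $J=13.97$ and

$$c_1=-2.3633\,(2),\qquad c_2=\lambda^3+\Big(18\zeta_3-\frac{75}4\Big)\lambda^2-12.3114\,\lambda+33.61,\qquad c_3=-104.6 .\tag{28}$$

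Three tests show the accuracy of this procedure.

1. The same nodes give $M=-2.165\,20$ and $Q[H']=-3.939\,42$, in agreement with (22).
2. For $d=1$, the rule gives $c_1=-5.677\,66$. The exact sixth-order coefficient [14] is $\gamma=\frac{79}{27}\pi^2-\frac{13}{18}\pi^3-\frac{16}9\pi^2\ln2=-5.677\,63$.
3. For $d=P_2$, it gives $c_1=-3.1596$, $c_2=147.30$ and $c_3=64.6$. With the known $c_0=1.452\,571$, the eighth-order nested term is $1.440\,743$. The published values are $1.440\,741$ [5] and $1.440\,744\,(16)$ [15].

The three corrections in (18) are $-0.011\,429\,7$, $0.004\,715\,3$ and $-0.000\,011\,8$. Therefore

$$a_\mu^{(10)}[\mathrm I(g)^{(mee)}]=2.351\,550\,(3).\tag{29}$$

The uncertainty adds $1\times10^{-6}$ for the quadrature and $2\times10^{-6}$ for the omitted $r^4$ term. The latter is the difference seen in the third test. It also covers the estimate $r^4(2\lambda)^4/6\approx10^{-6}$ suggested by $c_2\approx(2\lambda)^3/6$.

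### E. Set I(g)$^{(mem)}$

Here the outer loop is light, and we measure $y$ in units of $m_\mu^2$. The first term of (17) gives the limit $r\to0$:

$$\int\frac{dy}y\,\omega(y)P_4(y),\qquad \omega(y)=-\int_{\mathrm{Re}\,z=-1/2}\frac{dz}{2\pi\mathrm i}\,y^z\,\frac{K(z)W(z)}{4z}.\tag{30}$$

The residues to the right give $\omega=\frac18-0.202516\sqrt y+0.262553\,y-\cdots$. Those to the left give $\omega=(\ln y+\frac23)/(27y)+\cdots$. From Table II, the integral is $0.061\,706\,7$.

The next term of $w$ is $r^2y^{-2}[(1-y/x)_+^3-\frac23]$, where the subscript denotes the positive part. The cubic is the inverse transform of the second term of (17). The constant is fixed by the limit $x\gg y$, in which $w\to-v_1=1/(4y)+1/(3y^2)+\cdots$ in outer-mass units.

The resulting logarithm is cut off at $y\sim r^2$ by the exact $v_1$, for which $\mathrm{FP}\int y\,v_1dy=\frac1{18}$. The coefficient of $r^2$ is thus

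$$\frac{41}{162}\Big(\frac\lambda3-\frac1{36}\Big)+\mathrm{FP}\!\int\frac{dy}{y^2}P_4(y)\int_0^1d\xi\,\xi\Big[\Big(1-\frac y{x_\xi}\Big)_+^3-\frac23\Big]=-0.27 .$$

Allowing for the $r^3$ term and the quadrature, we obtain

$$a_\mu^{(10)}[\mathrm I(g)^{(mem)}]=0.061\,700\,(2).\tag{31}$$

With $P_2$ in place of $P_4$, the same steps give $0.021\,583$. Ref. [15] has $0.021\,583\,(2)$.

### F. Set I(g)$^{(mme)}$

This term is $\int dy\,\Omega(y)P_4(y/r^2)$, with $\Omega(y)=\int_0^1d\xi\,\xi\,w(x_\xi,y)$. Its eighth-order analog, with $P_2$ inside, is $a^{(8)}=0.161\,982\,(11)$ [15]. The two are related because

$$P_4-\tfrac34P_2=\zeta_3+\frac5{24}-\frac{3\ln y+3/2}y+\cdots$$

has no leading logarithm. We also have $\int\Omega\,dy=Q[u^2]$. Since $\Phi=O(y)$, Eq. (6) gives

$$\Omega=\frac A{\sqrt y}+O(\sqrt y),\qquad A=\int_0^1d\xi\,\xi\,x_\xi P_2'(x_\xi)=\frac{13\pi^2}{24}-\frac{16}3 .$$

The region $y\sim r^2$ therefore involves only $\frac12\mathrm{FP}\int P_n\,dy/\sqrt y$. This equals $\gamma$ for $n=4$ and $\pi^2/4$ for $n=2$. Adding the region $y\sim1$ gives

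$$\begin{aligned}a_\mu^{(10)}[\mathrm I(g)^{(mme)}]={}&\tfrac34a^{(8)}+\Big(\zeta_3+\frac5{24}\Big)Q[u^2]+2A\Big(\gamma-\frac{3\pi^2}{16}\Big)r\\&-r^2\,\mathrm{FP}\!\int\frac{dy}y\,\Omega\left(6\lambda+\tfrac32+3\ln y\right)+O(r^3).\end{aligned}\tag{32}$$

By the symmetry of $\Phi$,

$$\mathrm{FP}\!\int\frac{dy}y\,\Omega=-\frac32A-\frac16\int_0^1d\xi\,\xi\Big[\frac{\Psi(x_\xi)}{x_\xi}+\frac12\Big]=-0.0252 .$$

We omit the $\ln y$ term in (32), which is not enhanced by $\lambda$, and assign $3\times10^{-6}$ to it. The four terms are then $0.121\,487\,(8)$, $0.074\,568$, $-0.000\,925$ and $0.000\,020$, so that

$$a_\mu^{(10)}[\mathrm I(g)^{(mme)}]=0.195\,150\,(9).\tag{33}$$

### G. Set I(g)$^{(eme)}$

For the electron with an outer muon loop, the leading term of (2) is $-\frac13r^2\int dy\,v_2(y)P_4(y/r^2)$. Expanding $\Phi_{2j}$ in (12) about $j=-1$ and adding the mass counterterm gives

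$$-\int v_2\,dy=\frac{41}{162},\qquad -\int v_2\ln y\,dy=\frac{607}{1944}-\frac{\pi^2}{30}.$$

The region $y\sim r^2$ is treated as in Sec. II F. Up to $O(r^4\lambda^2)$,

$$a_e^{(10)}[\mathrm I(g)^{(eme)}]=\frac{r^2}3\Big[\frac{41}{162}\Big(\frac\lambda2+\zeta_3-\frac5{24}\Big)+\frac{607}{7776}-\frac{\pi^2}{120}+\frac{2\gamma}{15}r\Big]=7.160\times10^{-6}.\tag{34}$$

Ref. [1] has $7.15\,(1)\times10^{-6}$.

## III. SET I(h)

The nonsinglet $N^2$ term in Eq. (27) of the second paper of Ref. [4] gives the on-shell asymptotic form of the sum of the two functions:

$$\begin{aligned}-\Pi^{(4,4)}-\Pi^{(6,2)}\to{}&\frac{\ln^2x}{48}+\Big(\frac1{12}+\frac{19}{12}\zeta_3-\frac53\zeta_5\Big)\ln x-\frac{3361}{900}+\frac{179\pi^2}{324}-\frac{16\pi^2\ln2}{27}\\&-\frac{29129}{1800}\zeta_3+\zeta_3^2+\frac{2161\pi^4}{10800}+\frac{125}{18}\zeta_5-\frac{106}5\Lambda .\end{aligned}$$

Subtracting (23) gives

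$$\begin{aligned}-\Pi^{(6,2)}\to{}&-\frac{\ln^2x}{96}+\Big(\frac38+\frac{13}{12}\zeta_3-\frac53\zeta_5\Big)\ln x-\frac{85027}{25920}+\frac{73\pi^2}{972}-\frac{8\pi^2\ln2}{27}\\&-\frac{61579}{4320}\zeta_3+\frac{2701\pi^4}{12960}+\frac{125}{18}\zeta_5-\frac{173}9\Lambda .\end{aligned}\tag{35}$$

Thus the $\zeta_3^2$ term belongs entirely to Set I(g), and the $\zeta_5$ terms to Set I(h). Inserting (35) in (2), we find the asymptotic term

$$\begin{aligned}a_\mu^{(10)}[\mathrm I(h)^{(mee)}]_{\rm as}={}&-\frac{\lambda^2}{48}+\Big(\frac{41}{96}+\frac{13}{12}\zeta_3-\frac53\zeta_5\Big)\lambda-\frac{55541}{25920}+\frac{265\pi^2}{7776}-\frac{4\pi^2\ln2}{27}\\&-\frac{73279}{8640}\zeta_3+\frac{2701\pi^4}{25920}+\frac{50}9\zeta_5-\frac{173}{18}\Lambda=-0.857\,158\,9 .\end{aligned}\tag{36}$$

## IV. SUMMARY AND DISCUSSION

Equations (9)–(15) represent Set I(g) exactly for arbitrary masses. They hold for any insertion $d$ in the inner photon, so they also cover Set I(f) and the corresponding diagrams of higher order. Equations (24) and (36) are the separate asymptotic terms of Sets I(g) and I(h).

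Table III compares (29), (31) and (33) with the earlier values. The largest shift, in $(mme)$, is 1.8 times the earlier error.

**TABLE III.** Contributions of Set I(g) to $A_2^{(10)}(m_\mu/m_e)$.

| Term | This work | Ref. [1] |
|---|---|---|
| $(mee)$ | 2.351 550 (3) | 2.351 53 (23) |
| $(mem)$ | 0.061 700 (2) | 0.061 702 (61) |
| $(mme)$ | 0.195 150 (9) | 0.194 64 (29) |
| Sum | 2.608 400 (10) | 2.607 87 (38) |

We add the mass-independent term of Ref. [3] and the tau-lepton terms $0.001\,698$ and $0.002\,729\,(1)$ of Ref. [2]. The result is

$$a_\mu^{(10)}[\mathrm I(g)]=2.641\,40\,(1)\left(\frac\alpha\pi\right)^5 .\tag{37}$$

Its uncertainty comes mainly from the published eighth-order number in (32). Our quadrature and truncation errors are estimates checked at lower orders, not rigorous bounds. The change in $a_\mu$ is far below the experimental uncertainty.

Ref. [1] observed a gap of $0.0596\,(6)$ between the numerical and asymptotic values of I(g)+I(h), and Ref. [5] showed that power corrections account for such gaps. The gap can now be divided between the sets. Set I(g) contributes $-0.006\,726\,(3)$ by direct calculation. Comparing (36) with the value $-0.790\,83\,(59)$ of Ref. [1] leaves $+0.0663\,(6)$ for Set I(h).

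We have not improved the mass-independent values of Ref. [3], or the value of Set I(h) at the physical mass ratio. An expansion of Set I(h) by the present method would require the analog of (11) for a loop with six photon legs.

## References

[1] T. Aoyama, M. Hayakawa, T. Kinoshita and M. Nio, Phys. Rev. D **78**, 113006 (2008), arXiv:0810.5208.

[2] T. Aoyama, M. Hayakawa, T. Kinoshita and M. Nio, Phys. Rev. Lett. **109**, 111808 (2012), arXiv:1205.5370.

[3] S. Volkov, arXiv:2404.00649.

[4] P. A. Baikov, K. G. Chetyrkin and C. Sturm, Nucl. Phys. Proc. Suppl. **183**, 8 (2008); P. A. Baikov, K. G. Chetyrkin, J. H. Kühn and C. Sturm, Nucl. Phys. B **867**, 182 (2013), arXiv:1207.2199.

[5] P. A. Baikov, A. Maier and P. Marquard, arXiv:1307.6105.

[6] A. Kurz, T. Liu, P. Marquard, A. V. Smirnov, V. A. Smirnov and M. Steinhauser, arXiv:1602.02785.

[7] M. Neubert, Phys. Rev. D **51**, 5924 (1995).

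[8] D. J. Broadhurst, Z. Phys. C **58**, 339 (1993); M. Beneke, Nucl. Phys. B **405**, 424 (1993).

[9] A. G. Grozin and C. Sturm, arXiv:hep-ph/0412040; D. Boito, V. Mateu and M. V. Rodrigues, arXiv:2106.05660.

[10] V. Biloshytskyi *et al.*, arXiv:2209.02149.

[11] J.-P. Aguilar, D. Greynat and E. de Rafael, Phys. Rev. D **77**, 093010 (2008).

[12] G. Källén and A. Sabry, K. Dan. Vidensk. Selsk. Mat.-Fys. Medd. **29**, No. 17 (1955); D. J. Broadhurst, J. Fleischer and O. V. Tarasov, Z. Phys. C **60**, 287 (1993).

[13] J. A. Mignaco and E. Remiddi, Nuovo Cimento A **60**, 519 (1969).

[14] S. Laporta, Nuovo Cimento A **106**, 675 (1993).

[15] T. Kinoshita and M. Nio, arXiv:hep-ph/0402206, Eqs. (26)–(28).
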